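\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}

\title{Sharp Additive Thresholds for the Hamming Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_w$ be the set of residues modulo $N=2^n-1$ with exactly $w$ binary ones, and take $w\le n/2$. We prove that any three unit dilates of $S_w$ add up to the whole group once $w\ge n/3+K\log^2n$, where $K$ is absolute. The constant $1/3$ is best possible. Every pair of unit dilates covers almost all residues if and only if $(w-n/4)/\sqrt n\to\infty$. The earlier results of Biswas, Hwang, Maji, Shkredov, and Ye require $w=n/2-O(\sqrt{n\log n})$. We also sharpen their energy estimate to
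\[
\log\frac{N\,E(S_w)}{|S_w|^4}\asymp\frac{|w-n/2|^4}{n^3}+\frac1{n^2}
\]
for every weight, and show that ternary representation counts are asymptotically uniform for all dilates exactly when $n/2-w=o(n^{2/3})$. The covering results rest on a theorem of Frankl--R\"odl type for cyclic groups with the optimal exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How few binary ones can three summands have if their sums are to reach every residue? Counting ones shows that about a third of the digits are needed. We show that about a third also suffice, even after each summand is multiplied by an arbitrary unit.

Gel'fond~\cite{Gel} and Mauduit and S\'ark\"ozy~\cite{MS} studied how integers with a restricted digit sum fall into residue classes. Mauduit, Rivat, and S\'ark\"ozy~\cite{MRS} considered the digit sums that occur in a large sumset. Additive questions about a fixed digit sum also arise when a device leaks the Hamming weights of the shares of a secret~\cite{FMMOS}.

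Our setting is that of Biswas, Hwang, Maji, Shkredov, and Ye~\cite{BHMSY}. For $n\ge3$ let
\[
N=2^n-1,\qquad R=\Z/N\Z,\qquad W=\{0,\dots,n-1\},\qquad S_w=\{x\in R:\wt(x)=w\},
\]
where $\wt(x)$ counts the binary ones of the representative of $x$ in $[0,N)$. Let $E(S_w)$ be the number of solutions of $s_1+s_2=s_3+s_4$ in $S_w$. The main estimate of~\cite{BHMSY} is
\begin{equation}\label{eq:old}
E(S_w)=|S_w|^4/N+O(N^3n^{-3}).
\end{equation}
From it they deduce that three unit dilates of slices represent all residues almost equally often, and that two represent almost all residues. Both deductions need the weights to lie within $O(\sqrt{n\log n})$ of $n/2$. We locate the true threshold for each of these properties.

\subsection{Main results}
Put
\[
w^*=\min(w,n-w),\qquad \eps_w=|w/n-1/2|,
\]
so that $w^*=(1/2-\eps_w)n$. Below, $a_1,a_2,a_3\in R^\times$ and $w,w_1,w_2,w_3\in W$. In limiting statements they may depend on $n$.

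\begin{theorem}[Full ternary support]\label{thm:three}
There is an absolute constant $K$ such that
\[
w_1^*+w_2^*+w_3^*\ge n+K\sqrt n\log n
\quad\Longrightarrow\quad
a_1S_{w_1}+a_2S_{w_2}+a_3S_{w_3}=R.
\]
If every $\eps_{w_j}\ge\eta>0$, then $K\sqrt n\log n$ can be replaced by $K_\eta\log^2n$. If $w_1^*+w_2^*+w_3^*\le n-2$, the conclusion fails for suitable $a_j=\pm1$.
\end{theorem}

For equal weights, the two sufficient conditions combine to $w^*\ge n/3+O(\log^2n)$. At this threshold the slice has only $N^{0.918\ldots}$ elements.

\begin{theorem}[Near-full binary support]\label{thm:two}
Let $X=R\setminus(a_1S_{w_1}+a_2S_{w_2})$ and $s=w_1^*+w_2^*$.
\begin{enumerate}
\item[(i)] Uniformly in the weights and units, $|X|\le N^{o(1)}\sum_{k\ge s}\binom nk$. For suitable $a_j=\pm1$ we have $|X|\ge\sum_{s<k<n}\binom nk$.
\item[(ii)] If $|X|=o(N)$ for every choice of units, then $(s-n/2)/\sqrt n\to+\infty$. The converse holds whenever $w_1^*,w_2^*\ge\sqrt n\log^2n$.
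\end{enumerate}
\end{theorem}

For equal weights the proviso in (ii) is automatic, and the criterion becomes $(w^*-n/4)/\sqrt n\to+\infty$.

Next let $r(x)$ count the representations $x=a_1s_1+a_2s_2+a_3s_3$ with $s_j\in S_{w_j}$, and put
\[
\Delta=\max_{x\in R}\left|\frac{N\,r(x)}{|S_{w_1}||S_{w_2}||S_{w_3}|}-1\right|.
\]

\begin{theorem}[Range of uniform representation]\label{thm:count}
If $|w_j-n/2|\le d\le n^{2/3}$ for all $j$, then
\[
\Delta\ll d^3n^{-2}+n^{-1}.
\]
If all $a_j=1$, all $w_j=w$, and $d=|w-n/2|\ge n^{1/3}$, then $\Delta\gg\min(1,d^3n^{-2})$.
\end{theorem}

Two results underlie these theorems. The first concerns the moments
\[
M_q(w)=\sum_{t\in R\setminus\{0\}}|\sigma_w(t)|^q,\qquad
\sigma_w(t)=\frac1{|S_w|}\sum_{x\in S_w}e^{2\pi ixt/N}.
\]

\begin{theorem}[Energy and moments at every weight]\label{thm:moment}
For every real $q>2$ and every $w\in W$,
\[
\log\bigl(1+M_q(w)\bigr)\asymp_q n\eps_w^q+n^{2-q}.
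\]
In particular,
\[
\log\frac{N\,E(S_w)}{|S_w|^4}\asymp\frac{|w-n/2|^4}{n^3}+\frac1{n^2}.
\]
Moreover, $(|S_w|/N)^qM_q(w)\ll_qn^{1-q}$ uniformly in $w$.
\end{theorem}

The last assertion with $q=4$ is \eqref{eq:old}.

The second result concerns arbitrary sets. Let $h$ be the binary entropy function in natural units, and let $I(\alpha)=\log2-h(1/2-\alpha)$ for $0\le\alpha\le1/2$. A Hamming ball of radius $(1/2-\alpha)n$ has density $e^{-nI(\alpha)+O(\log n)}$.

\begin{theorem}[Weights of differences]\label{thm:diff}
For each $\eta>0$ there is $K=K(\eta)$ with the following property. Let $n^{-1/2}\le\alpha\le\gamma$ and $\alpha+\gamma\le1/2-\eta$. Suppose that one of $A,C\subseteq R$ has at least $2^ne^{-nI(\alpha)}$ elements and the other has at least $2^ne^{-nI(\gamma)}$. Then $C-A$ meets $S_w$ whenever
\[
w^*\ge(\alpha+\gamma)n+K\cE,\qquad\text{where}\quad
\cE=\frac{\log(2n\alpha^2)}{\alpha}+\frac{\log^2n}{\gamma}.
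\]
\end{theorem}

The first term of $\cE$ is always $O(\sqrt n)$. The main term $(\alpha+\gamma)n$ is optimal: if $\wt(a)\le(1/2-\alpha)n$ and $\wt(c)\ge(1/2+\gamma)n$, then $\wt(c-a)\ge(\alpha+\gamma)n$.

The results also improve on~\cite{BHMSY} in the central window $|w-n/2|=O(\sqrt n)$. The relative error of the ternary count drops from $n^{-1/4}$ to $n^{-1/2}$, which is optimal for this window. The number of residues missed by two dilates drops from $O(N/n)$ to $N^{o(1)}$.

Some lower-order questions remain open. We do not know whether the terms $\sqrt n\log n$ and $\log^2n$ in Theorem~\ref{thm:three} can be replaced by $O(1)$. Nor do we know whether the proviso in Theorem~\ref{thm:two}(ii) can be dropped for very unequal weights.

\subsection{Uniformity, Covering, and the Limits of Moments}
By Theorem~\ref{thm:moment}, $E(S_w)\sim|S_w|^4/N$ exactly when $|w-n/2|=o(n^{3/4})$. By Theorem~\ref{thm:count}, uniformity of ternary counts ends earlier, at the scale $n^{2/3}$. At $w\approx n/4$ or $w\approx n/3$ the energy exceeds $|S_w|^4/N$ by a fixed power of $N$. So no improvement of \eqref{eq:old}, used through Cauchy--Schwarz, could reach the covering thresholds.

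Our proof of Theorem~\ref{thm:diff} uses no Fourier analysis. When it is applied, two dilated slices enter only through their sizes. This is why the units are irrelevant.

\subsection{Blocks of Digits and the Proof Overview}

\subsubsection*{Light and heavy differences}
We first pass to the modulus $2^n$. There the borrow into a digit depends only on lower digits, so two random integers can be coupled one digit at a time. This gives a difference of weight at most about $(\alpha+\gamma)n$ and one of weight at least about $(1-\alpha-\gamma)n$. The difficulty is to obtain every weight in between.

\subsubsection*{Filling the interval}
We fix $a\in A$ and remove digits in blocks. From $C$ we keep only those continuations that allow both a light and a heavy choice in the block just removed. The weights of $C-a$ then contain a sumset with one summand for each block. A bounded number of short blocks produces an interval; here the carries exclude congruence obstructions. Each later block is as long as the current interval, so no gap opens.

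A block in which both sets have high entropy lengthens the interval by a constant factor with probability bounded below. That can happen only $O(\log n)$ times, at a cost of $O(\log n)$ each. Any other block pays for itself by strict convexity of $I$.

\subsubsection*{The moments}
We expand $\sigma_w$ by degree in the centered digits. A telescoping inequality bounds the part of degree $k$ by $2^k$ at every frequency, and interpolation with Parseval's identity bounds its $\ell^q$ norm. The parts of degree one and two account for $n\eps_w^q$ and $n^{2-q}$, respectively.

\subsubsection*{Relation to other methods}
In the Boolean cube, Harper's theorem~\cite{Har} gives the sharp condition for a distance at most $w$. Frankl and R\"odl~\cite{FR} obtained an exponential saving for a single forbidden distance. The idea of deleting coordinates while widening a forbidden interval is theirs; see also~\cite{DK}. Keevash and Long~\cite{KL} combine blocks of coordinates by dependent random choice, and our block step is related to theirs. The digitwise coupling is Marton's method~\cite{Mar}. On the sphere, a sharp two-set inequality for forbidden orthogonality was recently announced in~\cite{IGPBF}.

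In the Fourier part, the bound for products away from $\theta=0$ is of Gel'fond's type~\cite{Gel}, the lower bounds use classical Riesz products, and Claim~\ref{clm:first} follows~\cite{BHMSY}. The companion paper~\cite{BHMSY2} bounds the insecurity of additive secret sharing under Hamming-weight leakage. That quantity is an average over the weights, and estimates for it may overlap with our Fourier bounds in the central window.

\subsubsection*{Organization}
Section~\ref{sec:not} fixes notation. Sections~\ref{sec:supp} and~\ref{sec:count} give the applications. Section~\ref{sec:diff} proves Theorem~\ref{thm:diff}. Section~\ref{sec:upper} proves the upper bounds in Theorem~\ref{thm:moment}, and Section~\ref{sec:lower} proves the lower bounds in Theorems~\ref{thm:count} and~\ref{thm:moment}.

\section{Notation and Conventions}\label{sec:not}

Logarithms are natural, $y_+=\max(y,0)$, and $e_N(x)=e^{2\pi ix/N}$. Subscripts on $\ll$ and $O$ list the parameters on which the constant depends. Orthogonality gives
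\begin{equation}\label{eq:orth}
E(S_w)=\frac{|S_w|^4}{N}\bigl(1+M_4(w)\bigr),\qquad
\frac{N\,r(x)}{\prod_j|S_{w_j}|}-1=\sum_{t\ne0}e_N(-xt)\prod_{j=1}^3\sigma_{w_j}(a_jt).
\end{equation}

Doubling rotates digits, so $\sigma_w(2t)=\sigma_w(t)$. Negation complements the digits of a nonzero residue, so one of $\pm S_w$ equals $S_{w^*}$. Also $\wt(x+y)\le\wt(x)+\wt(y)$ in $R$, as one sees by repeatedly merging two equal powers of $2$.

We have $I'(\alpha)=\log\frac{1+2\alpha}{1-2\alpha}\ge4\alpha$ and $I''\ge4$. Hence
\begin{equation}\label{eq:tangent}
I(\beta)\ge I(\alpha)+I'(\alpha)(\beta-\alpha)+2(\beta-\alpha)^2
\qquad(0\le\alpha<\tfrac12,\ 0\le\beta\le\tfrac12).
\end{equation}
Combining this with the standard bound $\binom nw\ge2^ne^{-nI(\eps_w)}/(n+1)$ gives
\begin{equation}\label{eq:size}
|S_w|\ge2^ne^{-nI(\beta+\tau)}\quad\text{if}\quad
\eps_w\le\beta<\beta+\tau\le\tfrac12\ \text{ and }\ 4\beta\tau+2\tau^2\ge\frac{\log(n+1)}n.
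\end{equation}
Let $J$ be the inverse of $I$, extended by $J(y)=1/2$ for $y>\log2$. It is nondecreasing, concave and subadditive, and $J(y)\le\sqrt{y/2}$.

Write $\Omega_m=\Z/2^m\Z$, with weights computed from representatives in $[0,2^m)$. For a distribution $P$ on $\Omega_m$ with Shannon entropy $H(P)$, and for a nonempty set $V\subseteq\Omega_m$, put
\[
D(P)=m\log2-H(P),\qquad D(V)=m\log2-\log|V|.
\]
The \emph{median} of a nonempty finite set of integers is its $\lceil k/2\rceil$-th smallest element, where $k$ is the size of the set. Such a set is \emph{aperiodic} if its differences have greatest common divisor $1$.

\section{Full and Near-Full Support}\label{sec:supp}

We deduce Theorems~\ref{thm:three} and~\ref{thm:two} from Theorem~\ref{thm:diff}. Write $\eps_j=\eps_{w_j}$, and order the weights so that $\eps_j$ is nondecreasing in $j$.

For the negative assertions choose $a_j=\pm1$ with $a_jS_{w_j}=S_{w_j^*}$. The sumset then misses every residue of weight above $\sum_jw_j^*$. This proves the last sentence of Theorem~\ref{thm:three} and the lower bound in Theorem~\ref{thm:two}(i). With the central limit theorem, it also proves necessity in Theorem~\ref{thm:two}(ii).

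\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume $n$ is large, since otherwise a large constant makes the hypothesis void. Put
\[
t=w_1^*+w_2^*+w_3^*-n=w_3^*-(\eps_1+\eps_2)n.
\]
Since $t>0$, we have $\eps_1+\eps_2+\eps_3<1/2$, and so $\eps_1+\eps_2<1/3$. Given $x\in R$, let
\[
A=a_3^{-1}a_1S_{w_1},\qquad C=a_3^{-1}(x-a_2S_{w_2}).
\]
Then $x$ is represented if and only if $C-A$ meets $S_{w_3}$.

Take $\alpha=\eps_1+\tau$ and $\gamma=\eps_2+\tau$ with $\tau=n^{-1/2}\log n$. Then $\alpha+\gamma\le3/8$, and \eqref{eq:size} gives the size conditions of Theorem~\ref{thm:diff}. That theorem applies once $t\ge2\tau n+K(1/8)\,\cE$, and the right side is $O(\sqrt n\log n)$. If $\eps_1\ge\eta$, take $\tau=\log(n+1)/(\eta n)$ instead. The right side is then $O_\eta(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume $X\ne\emptyset$, and let $A=a_2^{-1}a_1S_{w_1}$ and $C=a_2^{-1}X$. Then $C-A$ misses $S_{w_2}$.

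(i) Write $|X|=2^ne^{-nI(\zeta)}$ and fix $\eta>0$. Suppose that $\zeta+\eps_1+\eps_2\le1/2-3\eta$. Let $\alpha\le\gamma$ be the numbers $\zeta+\eta$ and $\eps_1+\eta$ in order. Then $w_2^*\ge(\alpha+\gamma)n+\eta n$ and $\cE\ll_\eta\log^2n$. For large $n$ this contradicts Theorem~\ref{thm:diff}. Thus
\[
\zeta\ge1/2-\eps_1-\eps_2-o(1)=s/n-1/2-o(1).
\]
For $s\ge n/2$, uniform continuity of $I$ gives $|X|\le N^{o(1)}\binom ns$. For $s<n/2$ the stated bound is trivial.

(ii) Let $t=s-n/2=w_2^*-\eps_1n$ and assume $t/\sqrt n\to\infty$. Then $\eps_1\le1/4$ for large $n$. Suppose that $|X|\ge e^{-k^2}2^n$ for a fixed $k\ge1$ and infinitely many $n$. Take
\[
\alpha=kn^{-1/2},\qquad \gamma=\max\bigl(\eps_1,\tfrac12n^{-1/2}\log^2n\bigr)+n^{-1/2}.
\]
For large $n$ we have $\alpha\le\gamma$ and $\alpha+\gamma\le3/8$. The size conditions follow from \eqref{eq:tangent} and \eqref{eq:size}, and $\cE\ll\sqrt n$. Finally,
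\[
w_2^*-(\alpha+\gamma)n\ge\min\bigl(t,\tfrac12\sqrt n\log^2n\bigr)-(k+1)\sqrt n,
\]
which exceeds any fixed multiple of $\sqrt n$ for large $n$. This contradicts Theorem~\ref{thm:diff}.
\end{proof}

\section{Uniform Representation Counts}\label{sec:count}

We deduce the upper bound in Theorem~\ref{thm:count} from Theorem~\ref{thm:moment}. Multiplication by a unit permutes the nonzero frequencies. Hence \eqref{eq:orth} and H\"older's inequality give
\begin{equation}\label{eq:holder}
\Delta\le\prod_{j=1}^3M_3(w_j)^{1/3}.
\end{equation}
Here $n\eps_{w_j}^3\le d^3n^{-2}\le1$, so $M_3(w_j)\ll d^3n^{-2}+n^{-1}$, as required.

\section{Weights of Differences}\label{sec:diff}

This section proves Theorem~\ref{thm:diff}. Replacing $(A,C)$ by $(-C,-A)$ if necessary, we let $A$ be the set associated with $\alpha$.

We first change the modulus. View $A$ and $C$ as subsets of $[0,N)$. If the median of $A$ is at most that of $C$, keep the lower half of $A$ and the upper half of $C$, medians included. Each difference is then nonnegative and has the same digits modulo $N$ and modulo $2^n$. Otherwise keep the upper half of $A$ and the lower half of $C$. Each difference $c-a$ is then negative, and its representative modulo $N$ is $(c-1)-a+2^n$. In this case replace $C$ by $C-1$.

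It therefore suffices to show that $w\in\wt(C-A)$ for sets $A,C\subseteq\Omega_n$ with
\begin{equation}\label{eq:def}
D(A)\le nI(\alpha)+\log2,\qquad D(C)\le nI(\gamma)+\log2.
\end{equation}

We need two facts about a single block. Let $u$ have distribution $P$ on $\Omega_L$, let $V\subseteq\Omega_L$ be nonempty, and put
\[
T_u=\wt(V-u),\qquad \rho(P,V)=J(D(P)/L)+J(D(V)/L).
\]

\begin{claim}\label{clm:transport}
Both $\E\min T_u$ and $\E(L-\max T_u)$ are at most $\rho(P,V)L$.
\end{claim}

\begin{claim}\label{clm:prod}
For each $\eta>0$ there is $\delta>0$ such that the following holds for all sufficiently large $L$, in terms of $\eta$. If $\rho(P,V)\le1/2-\eta$, then each of the events
\[
\text{$T_u$ is aperiodic},\qquad \max T_u-\min T_u\ge\delta L
\]
has probability at least $\delta$.
\end{claim}

These are proved in Sections~\ref{sec:transport} and~\ref{sec:prod}.

\subsection{The Block Procedure}
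Let $\delta_0$ be the constant of Claim~\ref{clm:prod} for $\eta/4$, and let $L_0$ be large in terms of $\eta$. Choose $m_0$ so that any sum of $m_0$ aperiodic subsets of $\{0,\dots,L_0\}$ contains $L_0$ consecutive integers.

Such an $m_0$ exists. For an aperiodic set $T$, B\'ezout's identity shows that some $k$-fold sumset of $T$ contains two consecutive integers. The $kL_0$-fold sumset then contains $L_0$ consecutive integers. There are finitely many $T$, so the pigeonhole principle finishes the argument.

The procedure takes a pair $(a,c)\in A\times C$ and starts from $C_1=C$, $a_1=a$, $c_1=c$. (In this section $a_j$ does not denote a unit.) Before step $j$ we have $C_j\subseteq\Omega_m$, $a_j\in\Omega_m$ and $c_j\in C_j$, where $m$ digits remain. We stop when $m=0$.

\subsubsection*{One step}
Let $L=L_j\le m$ be the block length, specified below. Write $a_j=u_j+2^La_{j+1}$ with $0\le u_j<2^L$. For $z\in\Omega_{m-L}$ define the fiber
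\[
V(z)=\{0\le v<2^L:v+2^Lz\in C_j\}.
\]
For a nonempty fiber $V$ with median $\nu$, let $V^0=\{v\in V:v\ge\nu\}$ and $V^1=\{v\in V:v\le\nu\}$. Each contains at least half of $V$. Put $b=0$ if $u_j\le\nu$, and $b=1$ otherwise. For $v\in V(z)^b$ we have
\begin{equation}\label{eq:split}
(v+2^Lz)-a_j=(v-u_j+2^Lb)+2^L\bigl((z-b)-a_{j+1}\bigr),\qquad 0\le v-u_j+2^Lb<2^L.
\end{equation}

Let $T=\wt(V(z)^b-u_j)$, computed in $\Omega_L$. The \emph{label} of $z$ is the pair $(b,T^*)$. Here $T^*$ is a subset of $T$ that contains $\min T$ and $\max T$, specified below.

Let $z_j=\lfloor c_j/2^L\rfloor$ and $V_j=V(z_j)$. Let $(b_j,T_j^*)$ be the label of $z_j$, and write $\ell_j^-=\min T_j^*$ and $\ell_j^+=\max T_j^*$. Set
\[
C_{j+1}=\{z-b_j:z\text{ has the same label as }z_j\},\qquad c_{j+1}=z_j-b_j.
\]
By \eqref{eq:split}, $\wt(C_j-a_j)\supseteq T_j^*+\wt(C_{j+1}-a_{j+1})$. Hence
\begin{equation}\label{eq:sumset}
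\wt(C-a)\supseteq\sum_jT_j^*.
\end{equation}

\subsubsection*{The seed stage}
Initially $L_j=L_0$. We take $T^*$ to be a smallest subset of $T$ with the same minimum, maximum, and greatest common divisor of differences, with ties broken by a fixed rule. It has at most $2+\log_2L_0$ elements, since one can add elements to the two endpoints so that each at least halves the divisor. So the number of possible labels is at most
\[
Q_j=2(L_0+1)^{2+\log_2L_0}.
\]
The step is \emph{productive} if $T_j^*$ is aperiodic. The stage is completed at its $m_0$-th productive step.

\subsubsection*{The growth stage}
The first length in this stage is $L_0$, and afterwards $L_{j+1}=L_j+\ell_j^+-\ell_j^-$. We take $T^*=\{\min T,\max T\}$, so there are at most $Q_j=2(L_j+1)^2$ labels. The step is \emph{productive} if $\ell_j^+-\ell_j^-\ge\delta_0L_j$.

\medskip
In either stage, if fewer digits remain than the prescribed length, we use all of them. This final step is called \emph{short} and is never counted as productive. The earlier labels determine the stage, $L_j$, and $Q_j$.

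\begin{claim}\label{clm:interval}
Let $B=m_0L_0$. If the seed stage is completed, then $\wt(C-a)$ contains every integer $k$ with $\sum_j\ell_j^-+B\le k\le\sum_j\ell_j^+-B$.
\end{claim}

\begin{proof}
The sum of the $m_0$ productive seed sets contains an interval of $L_0$ integers and lies in $[0,B]$. Add the pairs $\{\ell_j^-,\ell_j^+\}$ from all other steps, in order. Before each addition the interval has at least $L_j\ge\ell_j^+-\ell_j^-$ elements. So the result is again an interval, with its endpoints moved by $\ell_j^-$ and $\ell_j^+$. Now apply \eqref{eq:sumset}.
\end{proof}

\begin{claim}\label{clm:kraft}
For each $a$, at least half of the elements $c\in C$ satisfy
\begin{equation}\label{eq:kraft}
\sum_jD(V_j)\le D(C)+\log2+\sum_j\log Q_j.
\end{equation}
\end{claim}

\begin{proof}
We prove a version of Kraft's inequality. Fix $a$ and the labels before step $j$, which determine $C_j$. We claim that
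\[
\sum_{c_j\in C_j}\ \prod_{i\ge j}\frac1{Q_i|V_i|}\le1,
\]
where the product refers to the run continued from $c_j$. Use induction on the number of remaining digits; the case of no digits is trivial. Elements of one fiber have the same continuation, so summing over a fiber cancels the factor $1/|V_j|$. The fibers with a given label correspond bijectively to the elements of the resulting set $C_{j+1}$. By induction they contribute at most $1/Q_j$ in total, and there are at most $Q_j$ labels.

Take $j=1$. By Markov's inequality, at least half of the elements $c$ have $\prod_iQ_i|V_i|\ge|C|/2$. Since $\sum_iL_i=n$, this is \eqref{eq:kraft}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}
Suppose that $w\notin\wt(C-A)$. By Claim~\ref{clm:kraft} we can fix $c$ so that \eqref{eq:kraft} holds for at least half of the elements $a\in A$. By Claim~\ref{clm:interval}, each such $a$ satisfies one of the following:
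\begin{enumerate}
\item[(a)] $\sum_j\ell_j^->w-B$;
\item[(b)] $\sum_j(L_j-\ell_j^+)>n-w-B$;
\item[(c)] the seed stage is not completed.
\end{enumerate}
Choose $A'\subseteq A$ with $|A'|\ge|A|/6$ on which \eqref{eq:kraft} and one fixed alternative hold. From now on $a$ is uniform on $A'$.

Since $c$ is fixed, the \emph{past} $u_1,\dots,u_{j-1}$ determines $L_j$, $Q_j$, $V_j$, and the stage. Let $P_j$ be the law of $u_j$ given the past. The chain rule for entropy and \eqref{eq:def} give
\begin{equation}\label{eq:chain}
\E\sum_jD(P_j)=D(A')\le nI(\alpha)+\log12.
\end{equation}
Put
\[
\alpha_j=J\Bigl(\frac{D(P_j)}{L_j}\Bigr),\quad
\gamma_j=J\Bigl(\frac{D(V_j)}{L_j}\Bigr),\quad
\tilde\alpha_j=J\Bigl(\frac{D(P_j)+\log2}{L_j}\Bigr),\quad
\tilde\gamma_j=J\Bigl(\frac{D(V_j)+\log2}{L_j}\Bigr).
\]
Subadditivity of $J$ shows that $\tilde\alpha_j-\alpha_j$ and $\tilde\gamma_j-\gamma_j$ lie in $[0,L_j^{-1/2}]$.

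Let $P_j^b$ be $P_j$ conditioned on $b_j=b$. The mean of $D(P_j^{b_j})$ is at most $D(P_j)+\log2$, and $D(V_j^b)\le D(V_j)+\log2$. Concavity of $J$ therefore gives
\begin{equation}\label{eq:borrow}
\E\bigl[\rho(P_j^{b_j},V_j^{b_j})\mid\text{past}\bigr]\le\tilde\alpha_j+\tilde\gamma_j.
\end{equation}
Applying Claim~\ref{clm:transport} conditionally on the past and on $b_j$, we obtain
\begin{equation}\label{eq:Z}
\max\Bigl(\E\sum_j\ell_j^-,\ \E\sum_j(L_j-\ell_j^+)\Bigr)\le Z:=\E\sum_jL_j(\tilde\alpha_j+\tilde\gamma_j).
\end{equation}

Call a step that is not short \emph{rich} if $\alpha_j+\gamma_j\le1/2-\eta/2$, and \emph{poor} otherwise. The past determines which case holds. At a rich step the right side of \eqref{eq:borrow} is at most $1/2-\eta/3$, since $L_j\ge L_0$ is large. By Markov's inequality, $\rho(P_j^{b_j},V_j^{b_j})\le1/2-\eta/4$ with conditional probability at least $\eta/6$. Claim~\ref{clm:prod} now shows that
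\begin{equation}\label{eq:rich}
\text{a rich step is productive with conditional probability at least }\delta_1:=\eta\delta_0/6.
\end{equation}

\begin{claim}\label{clm:Z}
We have $Z\le(\alpha+\gamma)n+O_\eta(\cE)$.
\end{claim}

\begin{proof}
Let $\lambda=I'(\alpha)$ and $\mu=I'(\gamma)$. Then $\lambda\asymp\alpha$, $\mu\ge4\gamma$, and $\lambda\le\mu\le\log(1/\eta)$. We claim that
\begin{align*}
L_j\tilde\alpha_j&\le L_j\alpha+\frac{D(P_j)-L_jI(\alpha)-2L_j(\alpha_j-\alpha)_+^2}{\lambda}+\min\Bigl(\sqrt{L_j},\frac1\lambda\Bigr),\\
L_j\tilde\gamma_j&\le L_j\gamma+\frac{D(V_j)-L_jI(\gamma)-2L_j(\gamma_j-\gamma)_+^2}{\mu}+\frac{\log2}\mu.
\end{align*}
The second line is \eqref{eq:tangent} with base point $\gamma$ and $\beta=\tilde\gamma_j\ge\gamma_j$. The first line with $1/\lambda$ follows in the same way. To obtain it with $\sqrt{L_j}$, take $\beta=\alpha_j$ and use $\tilde\alpha_j\le\alpha_j+L_j^{-1/2}$.

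Sum these inequalities over $j$, and use \eqref{eq:def}, \eqref{eq:kraft}, \eqref{eq:chain} and $\lambda\le\mu$. This gives
\[
Z\le(\alpha+\gamma)n+\frac4\lambda+\E\sum_j(\cost_j-\gain_j),
\]
where
\[
\cost_j=\min\Bigl(\sqrt{L_j},\frac1\lambda\Bigr)+\frac{\log(2Q_j)}\mu,\qquad
\gain_j=\frac{L_j}\mu(\alpha_j+\gamma_j-\alpha-\gamma)_+^2.
\]

At a poor step, $\mu\,\gain_j\ge\eta^2L_j/4$, while $\mu\,\cost_j\le\sqrt{L_j}\log(1/\eta)+O(\log^2L_j)$. So the gain exceeds the cost if $L_0$ is large. A short step costs $O_\eta(\cE)$. The past determines $\cost_j$, so \eqref{eq:rich} gives
\[
\E\sum_{j\text{ rich}}\cost_j\le\delta_1^{-1}\,\E\sum_{j\text{ productive}}\cost_j.
\]

In every run there are at most $m_0$ productive seed steps, each of cost $O_\eta(1/\lambda)$. The lengths of successive productive growth steps increase by a factor of at least $1+\delta_0$ and do not exceed $n$. Their total cost is therefore
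\[
\ll_\eta\frac{1+(\log(n\lambda^2))_+}{\lambda}+\frac{\log^2n}\mu\ll\cE.\qedhere
\]
\end{proof}

In cases (a) and (b), Claim~\ref{clm:Z} and \eqref{eq:Z} give $w^*<(\alpha+\gamma)n+O_\eta(\cE)$, since $\cE\ge1$. This contradicts the hypothesis when $K$ is large.

In case (c), every step has length at most $L_0$, and fewer than $m_0$ steps are productive. By \eqref{eq:rich}, the expected number of rich steps is at most $m_0/\delta_1$. So the poor steps have expected total length $n-O_\eta(1)$, and
\[
Z\ge(1/2-\eta/2)n-O_\eta(1).
\]
Claim~\ref{clm:Z} then gives $n\ll_\eta\cE$. For large $K$ this contradicts $K\cE\le w^*\le n/2$. \qed

\subsection{Proof of Claim~\ref{clm:transport}}\label{sec:transport}
Generate $u\sim P$ and a uniform $v\in V$ together, starting from the least significant digit. Let $p_i$ be the probability that digit $i$ of $u$ is $1$, given the lower digits of $u$. Define $p_i'$ likewise for $v$. Any coupling of these two Bernoulli laws at each digit preserves the laws of $u$ and $v$.

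Digit $i$ of $v-u$ is the sum modulo $2$ of the two new digits and a borrow, and the borrow is already known. An optimal coupling makes this digit equal to $1$ with probability at most
\[
|p_i-\tfrac12|+|p_i'-\tfrac12|=J(\log2-h(p_i))+J(\log2-h(p_i')).
\]
The chain rule gives $\sum_i\E h(p_i)=H(P)$ and $\sum_i\E h(p_i')=\log|V|$. By Jensen's inequality, $\E\wt(v-u)\le\rho(P,V)L$, which proves the first bound. For the second, choose each coupling to minimize the probability of the digit $0$ instead. \qed

\subsection{Proof of Claim~\ref{clm:prod}}\label{sec:prod}
Claim~\ref{clm:transport} gives $\E(\max T_u-\min T_u)\ge2\eta L$. This difference is at most $L$, so it is at least $\eta L$ with probability at least $\eta$. For aperiodicity we use the carries, through the following lemma.

\begin{lemma}\label{lem:carry}
Let $V\subseteq\Omega_L$ be nonempty, let $q\ge2$ be an integer, and let $f:V\to\Z/q\Z$. The proportion of $u\in\Omega_L$ for which $v\mapsto\wt(v+u)+f(v)$ is constant modulo $q$ on $V$ is at most $2|V|^{-1/4}$.
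\end{lemma}

\begin{proof}
We use induction on $L$. The bound is trivial for $L\le4$. For $k\in\{1,2\}$ and $0\le r<2^k$, write $v+r=e(v)+2^k\pi(v)$ with $0\le e(v)<2^k$ and $\pi(v)\in\Omega_{L-k}$. If $u=r+2^ku'$, then
\[
\wt(v+u)=\wt(e(v))+\wt(\pi(v)+u').
\]
Call $r$ \emph{admissible} if $f(v)+\wt(e(v))\bmod q$ depends only on $\pi(v)$. If $r$ is not admissible, no $u'$ works. If it is admissible, the proportion of $u'$ that work is at most $2|\pi(V)|^{-1/4}$, by induction.

If $V$ contains no two consecutive residues, take $k=1$. Then $\pi$ is injective on $V$, and we are done.

Otherwise take $k=2$, and let $v,v+1\in V$. As $r$ varies, $e(v)$ takes each of the values $0,1,2,3$ once. For $e(v)=0,1,2$, admissibility forces $f(v)-f(v+1)=1,0,1$, respectively. So at most three values of $r$ are admissible. If $V$ contains no three consecutive residues, then $|\pi(V)|\ge|V|/3$. The induction closes because $\frac34\cdot3^{1/4}<1$.

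Finally, suppose that $v,v+1,v+2\in V$. For $e(v)=0,1,2,3$, admissibility forces the pair $\bigl(f(v)-f(v+1),\,f(v+1)-f(v+2)\bigr)$ to have the form
\[
(1,0),\qquad(0,1),\qquad(1,*),\qquad(*,1),
\]
respectively. No pair has more than two of these forms. Since $|\pi(V)|\ge|V|/4$ and $\frac12\cdot4^{1/4}<1$, the induction closes again.
\end{proof}

Write $D(P)=LI(\xi)$ and $D(V)=LI(\upsilon)$, so that $\xi+\upsilon\le1/2-\eta$. Let $U$ be the set of $u\in\Omega_L$ for which $T_u$ is not aperiodic. We may assume $U\ne\emptyset$.

For $u\in U$, the set $T_u$ lies in one class modulo some $q\in[2,L]$. The modulus and the class are constant on a subset $U'\subseteq U$ with $|U'|\ge|U|/L^2$. Write $D(U')=LI(\zeta)$. Applying Lemma~\ref{lem:carry} with $f=0$ to $V$ and to $-U'$ gives
\begin{equation}\label{eq:both}
I(\zeta)\ge\tfrac14h(\tfrac12-\upsilon)-\frac{\log2}L,\qquad
I(\upsilon)\ge\tfrac14h(\tfrac12-\zeta)-\frac{\log2}L.
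\end{equation}

Suppose that $\zeta+\upsilon\le1/2-\eta/2$, and let $y=\min(\zeta,\upsilon)\le1/4$. Then \eqref{eq:both} gives
\[
I(y)\ge\tfrac14h(y+\eta/2)-\frac{\log2}L.
\]
On the other hand, $I\le h/4$ on $[0,1/4]$. Indeed, $I-h/4$ is convex and vanishes at $0$, and its negativity at $1/4$ is equivalent to $3^5<2^8$. Since $h$ is strictly increasing on $[0,1/2]$, these two inequalities are incompatible once $L$ is large in terms of $\eta$.

Hence $\zeta\ge\xi+\eta/2$, and \eqref{eq:tangent} gives $D(U)\ge L(I(\xi)+\eta^2/2)-2\log L$. Splitting the entropy according to whether $u\in U$ gives $D(P)\ge P(U)D(U)-\log2$. Therefore
\[
P(U)\le\frac{I(\xi)+(\log2)/L}{I(\xi)+\eta^2/2-2(\log L)/L}.
\]
As $I(\xi)\le\log2$, this is at most $1-\delta$ for large $L$, with $\delta=\delta(\eta)>0$. \qed

\section{Estimation of the Moments}\label{sec:upper}

We prove the upper bounds in Theorem~\ref{thm:moment}. Constants may depend on $q>2$. Write $\eps=\eps_w$, $p=w/n$, and $\|f\|_q=(\sum_{t\ne0}|f(t)|^q)^{1/q}$.

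Identify $\{0,1\}^n$ with $\{0,\dots,N\}$. Reduction modulo $N$ is at most two-to-one on this set, so Parseval's identity gives
\begin{equation}\label{eq:pars}
\sum_{t\in R}\Bigl|2^{-n}\sum_{x\in\{0,1\}^n}f(x)e_N(xt)\Bigr|^2\le2\cdot2^{-n}\sum_{x\in\{0,1\}^n}|f(x)|^2.
\end{equation}
Let $t_j=2^jt/N$ and $\omega_j=e^{2\pi it_j}$. Define $\Phi_k$ by
\[
F_z(t)=\prod_{j=0}^{n-1}\Bigl(\frac{1+\omega_j}2+z\,\frac{\omega_j-1}2\Bigr)=\sum_{k=0}^nz^k\Phi_k(t).
\]
Then $\Phi_k(t)=2^{-n}\sum_xf_k(x)e_N(xt)$, where $f_k$ is the $k$-th elementary symmetric polynomial in the signs $2x_j-1$. For $t\ne0$ we have $\Phi_0(t)=2^{-n}$, and therefore
\begin{equation}\label{eq:tan}
F_z(t)=2^{-n}\prod_j(1+iz\tan\pi t_j).
\end{equation}

The indicator of weight $w$ is a symmetric function of the signs. Expanding it in the orthogonal polynomials $f_k$ gives $\sigma_w=\sum_k\kappa_k\Phi_k$, where $\kappa_k$ is the mean over $S_w$ of a product of $k$ distinct signs. In particular,
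\[
\kappa_0=1,\qquad\kappa_1=2p-1,\qquad\kappa_2=\frac{n\kappa_1^2-1}{n-1}.
\]

\begin{claim}\label{clm:level}
For $k\ge1$ we have $\|\Phi_k\|_q\le2^k\binom nk^{1/q}$.
\end{claim}

\begin{proposition}\label{prop:exp}
There are $\eps_0,K>0$ such that, for $\eps\le\eps_0$ and $m\in\{2,3\}$,
\[
\Bigl\|\sigma_w-\sum_{1\le k<m}\kappa_k\Phi_k\Bigr\|_q\ll\bigl(n^{1/q}(\eps+n^{-1/2})\bigr)^me^{Kn\eps^q}.
\]
\end{proposition}

We first finish the argument, assuming these. Let $\Theta=n\eps^q+n^{2-q}$. For $\eps\le\eps_0$, the case $m=2$ gives
\[
M_q(w)\ll n\eps^q+(n^2\eps^{2q}+n^{2-q})e^{qKn\eps^q}\ll\Theta e^{O(\Theta)}.
\]
Hence $\log(1+M_q(w))\ll\Theta$. For $\eps>\eps_0$ the same bound follows from $1+M_q(w)\le N$.

For the last assertion of Theorem~\ref{thm:moment}, Stirling's formula gives $|S_w|/N\ll n^{-1/2}e^{-2n\eps^2}$ when $\eps\le1/4$. So for $\eps$ below a small constant,
\[
(|S_w|/N)^qM_q(w)\ll n^{-q/2}\,\Theta\,e^{-qn\eps^2}\ll n^{1-q}.
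\]
For larger $\eps$, Parseval's identity bounds the left side by $(|S_w|/N)^{q-1}$, which is exponentially small.

\subsection{Proof of Claim~\ref{clm:level}}
Let $s_j=|\sin\pi t_j|$ and $c_j=|\cos\pi t_j|$, with indices modulo $n$. Then $s_{j+1}=2s_jc_j$, and so
\[
\Bigl(1+\frac{s_{j+1}}2\Bigr)-\Bigl(c_j+\frac{s_j}2\Bigr)\Bigl(1+\frac{s_j}2\Bigr)
=(1-c_j)\Bigl(1-\frac{s_j}2-\frac{1+c_j}4\Bigr)\ge0.
\]
Multiplying around the cycle gives $\prod_j(c_j+s_j/2)\le1$. Hence $|F_z(t)|\le1$ for $|z|\le1/2$, and Cauchy's estimate gives $|\Phi_k(t)|\le2^k$. By \eqref{eq:pars}, $\|\Phi_k\|_2^2\le2\binom nk$. Thus $\|\Phi_k\|_q^q\le2^{k(q-2)+1}\binom nk$, which proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:exp}}
Take $\eps_0\le1/4$, so that $1/4\le p\le3/4$. Put $\phi=pe^{i\theta}+(1-p)$ and $\psi=pe^{i\theta}-(1-p)$. Then
\[
\Psi_\theta(t):=\prod_j(1-p+pe^{i\theta}\omega_j)=\sum_k\phi^{n-k}\psi^k\Phi_k(t).
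\]
Let $b=\binom nwp^w(1-p)^{n-w}\gg n^{-1/2}$. The coefficient of $e^{iw\theta}$ in $\Psi_\theta$ is $b\sigma_w$, and in $\phi^{n-k}\psi^k$ it is $b\kappa_k$. Since $\|\Phi_0\|_q\le2^{-n/2}$ is negligible, Minkowski's inequality reduces the problem to bounding
\[
\sqrt n\int_{-\pi}^\pi\|G_\theta\|_q\,d\theta,\qquad
G_\theta=\Psi_\theta-\sum_{0\le k<m}\phi^{n-k}\psi^k\Phi_k.
\]
With $c_0=3/(8\pi^2)$ we have
\begin{equation}\label{eq:phi}
|1-p+pe^{i\theta}|\le e^{-c_0\theta^2}\qquad(|\theta|\le\pi).
\end{equation}
We split the integral at a small constant $\theta_0\le1$.

\subsubsection*{Near the origin}
For $|\theta|\le\theta_0$ we have $|\phi|\ge1/2$ and $|\psi|\le2\eps+|\theta|$. Hence
\[
Y:=2n^{1/q}|\psi/\phi|\le8n^{1/q}(\eps+|\theta|).
\]
Claim~\ref{clm:level} and the inequality $Y^k/k!^{1/q}\le2^{-k}e^{(2Y)^q/q}$ give
\[
\|G_\theta\|_q\le|\phi|^n\sum_{k\ge m}\frac{Y^k}{k!^{1/q}}
\le2Y^m\exp\bigl(-c_0n\theta^2+Kn\eps^q+Kn|\theta|^q\bigr),
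\]
with $K$ depending only on $q$. Since $q>2$, we can choose $\theta_0$ with $K\theta_0^{q-2}\le c_0/2$. Integrating against the remaining Gaussian factor gives the bound in the proposition.

\subsubsection*{Away from the origin}
Let $\theta_0\le|\theta|\le\pi$. The terms with $k<m$ have exponentially small norm, by \eqref{eq:phi}, Claim~\ref{clm:level}, and $|\psi|\le1$.

To bound $\Psi_\theta$, let $y_j$ be the distance from $\theta+2\pi t_j$ to $2\pi\Z$. Since
\[
2(\theta+2\pi t_j)-(\theta+2\pi t_{j+1})\equiv\theta\pmod{2\pi},
\]
we have $2y_j+y_{j+1}\ge\theta_0$. Summing and applying Cauchy--Schwarz gives $\sum_jy_j^2\ge n\theta_0^2/9$. By \eqref{eq:phi}, $|\Psi_\theta(t)|\le e^{-c_0n\theta_0^2/9}$. By \eqref{eq:pars}, $\|\Psi_\theta\|_2^2\le2(1+4\eps^2)^n$. Consequently
\[
\|\Psi_\theta\|_q^q\le2\exp\bigl(4n\eps^2-(q-2)c_0n\theta_0^2/9\bigr).
\]
This is exponentially small if $\eps_0$ is small enough. \qed

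\section{Tightness of the Bounds}\label{sec:lower}

The set $S_w$ is nonempty and proper, so $M_q(w)>0$. By \eqref{eq:orth}, $\Delta>0$ in the case considered in Theorem~\ref{thm:count}. We may therefore assume that $n$ is large. Again write $\eps=\eps_w$ and $p=w/n$.

\begin{claim}\label{clm:first}
If $\eps\ge n^{1/q-1}$ and $n$ is large in terms of $q$, then $|\sigma_w(1)|\ge\eps$.
\end{claim}

\begin{proof}
We follow the argument for~\cite[Theorem~4]{BHMSY}. Truncating $x/N$ to its first $u=\lceil\log_2n\rceil$ digits changes $e_N(x)$ by $O(1/n)$. These digits are a sample without replacement, so they are within total variation distance $u^2/n$ of independent bits of mean $p$. Thus
\[
\sigma_w(1)=\prod_{j=1}^u\bigl(1-p+pe^{2\pi i/2^j}\bigr)+O(n^{-1}\log^2n).
\]
The first factor has modulus $2\eps$. The other factors have a product of modulus at least $\prod_{j\ge2}\cos(\pi/2^j)=2/\pi$. Since $4/\pi>1$ and the error is $o(\eps)$, the claim follows.
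\end{proof}

We test against Riesz products. Let $m=\lfloor(n-1)/2\rfloor$. The sums $\sum_{j<m}d_j4^j$ with $d_j\in\{0,\pm1\}$ are distinct modulo $N$. Let $\nu$ be a probability measure on $R$ that is invariant under doubling, and let $\tilde\nu(t)=\sum_x\nu(x)e_N(xt)$. Put $\varrho=|\tilde\nu(1)|$, and choose $\zeta$ with $|\zeta|=1$ and $\zeta\tilde\nu(1)=\varrho$. Define
\[
g_\beta(x)=\prod_{j<m}\bigl(1+\beta\operatorname{Re}(\zeta e_N(4^jx))\bigr)=\sum_tc_\beta(t)e_N(xt),
\]
and
\[
G(\beta)=\sum_x\nu(x)g_\beta(x)=\sum_tc_\beta(t)\tilde\nu(t).
\]
Then $c_\beta(0)=1$ and $G'(0)=m\varrho$. If $t$ is one of the sums above and has $k$ nonzero digits $d_j$, then $|c_\beta(t)|=(|\beta|/2)^k$. All other coefficients vanish.

\subsection{The Lower Bound in Theorem~\ref{thm:moment}}
Constants here may depend on $q$.

\subsubsection*{Case $\eps\ge n^{1/q-1}$}
Here $n\eps^q\ge n^{2-q}$. Let $\nu$ be uniform on $S_w$, let $q'=q/(q-1)<2$, and let $\beta=(\varrho/4)^{q-1}\le1/4$. Jensen's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le1/2$ give
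\[
\log G(\beta)\ge m(\beta\varrho-\beta^2).
\]
H\"older's inequality and $\sum_t|c_\beta(t)|^{q'}=(1+2(\beta/2)^{q'})^m$ give
\[
\log G(\beta)\le\tfrac1q\log(1+M_q(w))+m\beta^{q'}.
\]
Since $\beta^2\le\beta^{q'}=\beta\varrho/4$, we conclude from Claim~\ref{clm:first} that
\[
\log(1+M_q(w))\ge qm\beta\varrho/2\gg n\eps^q.
\]

\subsubsection*{Case $\eps<n^{1/q-1}$}
It suffices to show that $\|\sigma_w\|_q\gg n^{2/q-1}$. Now $n\kappa_1^2=o(1)$, so $|\kappa_2|\gg1/n$. By \eqref{eq:tan}, $\Phi_1(t)$ is purely imaginary and $\Phi_2(t)$ is real for $t\ne0$. Taking real parts in the case $m=3$ of Proposition~\ref{prop:exp} gives
\[
\|\sigma_w\|_q\ge|\kappa_2|\,\|\Phi_2\|_q-O(n^{3/q-3/2}).
\]
The error is $o(n^{2/q-1})$. So it remains to find $\gg n^2$ frequencies at which $|\Phi_2|\gg1$.

Let $t=1+2^k$ with $n/4\le k\le n/3$. Then $|\tan\pi t_{n-1}|\asymp2^{n-k}$ and $|\tan\pi t_{n-1-k}|\asymp2^k$. Every other $t_j$ lies in $[0,3/7]$ modulo $1$, so its tangent is bounded. In the formula
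\[
\Phi_2(t)=-2^{-n}\sum_{i<j}\tan\pi t_i\,\tan\pi t_j,
\]
the sum thus has one term of order $2^n$, and the other terms total $O(n2^{3n/4})$. Hence $|\Phi_2(t)|\gg1$. Since $\Phi_2(2t)=\Phi_2(t)$, the same holds at the $\gg n^2$ distinct frequencies $2^i(1+2^k)$. \qed

\subsection{The Lower Bound in Theorem~\ref{thm:count}}
Let $\Theta=n\eps^3=d^3n^{-2}\ge1/n$. Take $\nu=r/|S_w|^3$, so that $\tilde\nu=\sigma_w^3$, and let $f(\beta)=G(\beta)-1$. By Claim~\ref{clm:first} with $q=3$, we have $f'(0)=m|\sigma_w(1)|^3\gg\Theta$.

For $-1\le\beta\le1$, the function $g_\beta$ is nonnegative with mean $1$, so $|f(\beta)|\le\Delta$. For complex $|\beta|\le1$ we have $|f(\beta)|\le M:=M_3(w)$. By \eqref{eq:holder} and Section~\ref{sec:upper},
\[
\Delta\le M\le K\Theta e^{K\Theta}
\]
for an absolute constant $K$.

On each half of the unit disc, the function $\frac2\pi\bigl|\arg\frac{1+\beta}{1-\beta}\bigr|$ is harmonic. It equals $0$ on the real diameter and $1$ on the arc, and it is at most $2|\beta|$. The maximum principle for $\log|f|$ therefore gives $|f(\beta)|\le\Delta(M/\Delta)^{2|\beta|}$. Cauchy's estimate on the circle of radius $1/(2+\log(M/\Delta))$ now yields
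\[
\Theta\ll\Delta\bigl(2+\log(M/\Delta)\bigr)\le\Delta\bigl(2+\log(K\Theta/\Delta)\bigr)+K\Delta\Theta.
\]
Either $\Delta\gg1$, or the last term can be absorbed on the left. In the second case $\Theta/\Delta\ll2+\log(K\Theta/\Delta)$, which forces $\Theta\ll\Delta$. Thus $\Delta\gg\min(1,\Theta)$. \qed

\end{document}
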